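\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{tikz-cd}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\D}{\mathbb D}
\newcommand{\HH}{\mathscr H}
\newcommand{\OO}{\mathscr O}
\newcommand{\NN}{\mathcal N}
\newcommand{\BB}{\mathrm{BB}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\spn}{\operatorname{span}}

\begin{document}

\title[Log canonical compactifications]{Log canonical compactifications of moduli spaces of cubics and K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
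Many classical moduli spaces are complements of hyperplane arrangements in ball quotients or in orthogonal modular varieties. We determine the log canonical compactification, in the sense of Hacking--Keel--Tevelev, of every such complement, together with the log canonical models obtained by giving the hyperplanes weights between $0$ and $1$. For arrangements of mirrors these models arise from Looijenga's semi-toric compactification by blowing up an explicit set of strata. In particular, the log canonical compactification of the moduli space of smooth cubic threefolds has normal crossing boundary up to finite quotients. We also treat cubic fourfolds, plane sextics, quartic surfaces and polarized K3 surfaces of every degree.
\end{abstract}

\maketitle

\section{Introduction}

Hacking, Keel and Tevelev \cite{HKT09} proposed to compactify a moduli space $U$ by the projective spectrum of its ring of logarithmic pluricanonical forms. This \emph{log canonical compactification} depends only on the variety, or orbifold, $U$. They determined it for marked del Pezzo surfaces of degree at least $2$. For $\mathcal M_{0,n}$ it is the space of stable curves \cite{KMc13}, and for a locally symmetric variety it is the Baily--Borel compactification \cite{Mu77,Al96}. In this paper we solve the problem for cubic threefolds, cubic fourfolds and K3 surfaces.

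Each of these moduli spaces is the complement of a union of totally geodesic hypersurfaces in a locally symmetric variety. Removing the hypersurfaces changes the answer. They usually do not cross normally, so that the Baily--Borel compactification with its boundary is not log canonical, and they also run into the cusps. We treat all such complements in arithmetic quotients of balls and of type IV domains at once.

\subsection{Main results}

Let $X=\D/\Gamma$ be such a quotient, of dimension $n$, with $\Gamma$ neat. Let $\lambda$ be the automorphic line bundle of weight $1$. We put $N=n+1$ for a ball and $N=n$ for a domain of type IV. Let $\HH$ be an arithmetic arrangement of hyperplanes in $\D$, and let $U\subset X$ be the complement of its image. Precise definitions are in Section \ref{sec:prep}.

We fix $\Gamma$-invariant weights $a\colon\HH\to(0,1]\cap\Q$. On a normal crossing compactification of $U$ which contains the generic points of the hyperplanes, let $\Delta_a$ be the boundary, with coefficients $a$ along the hyperplanes and $1$ along all other components. The ring
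\[
\mathcal R(a)=\bigoplus_{m\ge0}H^0\bigl(\lfloor m(K+\Delta_a)\rfloor\bigr)
\]
does not depend on the compactification. We write $X(a)=\operatorname{Proj}\mathcal R(a)$. For $a=1$ this is the log canonical compactification of $U$.

A \emph{flat} is a non-empty intersection of members of $\HH$, where $\D$ counts as the empty intersection. A flat $Z\ne\D$ is \emph{irreducible} if the normal vectors of the hyperplanes containing $Z$ cannot be divided into two non-empty sets with independent spans. For such a flat we put
\[
\kappa(Z)=\frac1{\operatorname{codim}Z}\sum_{H\supset Z}a(H),\qquad
\rho(Z)=\min_{Z'\supset Z}\Bigl(\operatorname{codim}Z'+\sum_{H\supset Z,\ H\not\supset Z'}a(H)\Bigr),
\]
where $Z'$ runs over flats. We call $Z$ \emph{heavy} if it is irreducible and $\kappa(Z)>1$.

Let $Y$ be a smooth projective toroidal compactification of $X$ adapted to $\HH$. Let $\beta\colon W\to Y$ be its blow-up in the irreducible flats, with divisors $E_Z$. Blowing up a collection of flats always means blowing up the product of the ideals of the local branches of their closures. Finally, $X^{\HH}$ denotes the semi-toric compactification attached to $\HH$; see Subsection \ref{subsec:proof1}.

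\begin{thm}[{Theorems \ref{thm:semiample} and \ref{thm:semitoric}}]\label{main:general}
The $\Q$-divisor $N\lambda+\sum_Z\rho(Z)E_Z$ on $W$ is semi-ample, and its section ring agrees with $\mathcal R(a)$ in sufficiently divisible degrees. Hence $\mathcal R(a)$ is finitely generated. There is a commutative diagram of birational morphisms
\[
\begin{tikzcd}
W\arrow[r]\arrow[d,"\beta"']&X(a)\arrow[d]&\\
Y\arrow[r]&X^{\HH}\arrow[r]&X^{\BB},
\end{tikzcd}
\]
all of which are isomorphisms over $U$. For $a=1$ the divisor is $K_W+\Delta_1$ itself.
\end{thm}

We call $(\HH,a)$ \emph{reflective} if every member of $\HH$ is the mirror of a reflection preserving $\HH$ and $a$. We call $\HH$ \emph{polyhedral} if there are enough hyperplanes through the cusps to cut out a toroidal compactification; see Section \ref{sec:prep}.

\begin{thm}[{Theorem \ref{thm:reflective}}]\label{main:reflective}
Assume that $(\HH,a)$ is reflective, and let $Y_a\to Y$ be the normalized blow-up in the heavy flats.
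\begin{enumerate}
\item The morphism $W\to X(a)$ factors through $Y_a$. The morphism $Y_a\to X(a)$ is an isomorphism over $X$, and it maps each fibre of $Y_a\to Y$ finitely onto a fibre of $X(a)\to X^{\HH}$.
\item If $\HH$ is polyhedral, then $X^{\HH}$ is a toroidal compactification and $X(a)$ is its normalized blow-up in the heavy flats.
\end{enumerate}
\end{thm}

If $\Gamma$ is not neat, we regard $X$ as an orbifold, pass to a neat normal subgroup of finite index, and take invariants and quotients. Suppose that a hyperplane is fixed pointwise by a group of order $e$. Then its weight $a$ corresponds to the coefficient $\delta=1-(1-a)/e$ on the coarse space. Moduli spaces will carry the orbifold structure given by their period map.

\begin{thm}[{Theorem \ref{thm:threefolds}}]\label{main:threefolds}
The log canonical compactification of the moduli space of smooth cubic threefolds is the blow-up of the toroidal compactification of the Allcock--Carlson--Toledo ball quotient in the flats of types $A_2$, $A_3$ and $A_4$. It is a finite quotient of a smooth projective variety with normal crossing boundary and ample log canonical class. As the coefficient of the discriminant decreases, the three exceptional loci are contracted at $\delta=5/6$, $3/4$ and $7/10$ respectively.
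\end{thm}

\begin{thm}[{Theorems \ref{thm:K3} and \ref{thm:hypersurfaces}}]\label{main:K3}
For polarized K3 surfaces of any degree, the heavy flats are given by the irreducible root systems whose Coxeter number $h$ satisfies $\delta>\frac12+\frac1h$. For smooth plane sextics, smooth quartic surfaces and smooth cubic fourfolds, the log canonical compactification is the blow-up, in all irreducible flats, of the toroidal compactification defined by the mirrors. In particular it has toroidal singularities, up to finite quotients.
\end{thm}

\begin{rem}
The closest earlier work is the following. Semi-toric compactifications and blow-ups along the flats are due to Looijenga \cite{Lo03a,Lo03b}, who used them to describe GIT quotients. Odaka \cite{Od22} characterized semi-toric compactifications as log minimal models when the hyperplanes are not part of the boundary. A wonderful blow-up for cubic threefolds was introduced and studied in \cite{CML09,CMGHL21} in order to extend the intermediate Jacobian map. For finite arrangements in projective space, log canonical models are governed by matroid polytopes \cite{KT06,FS05}, and weights were introduced in \cite{Ha03,Al15}. The condition $\kappa>1$ appears in the work of Couwenberg--Heckman--Looijenga \cite{CHL05}, and the numbers $\frac12+\frac1h$ in the study of curves with ADE singularities \cite{CML13}. Our contribution is the identification of the log canonical models, including their structure over the cusps. We do not address whether they have a modular interpretation.
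\end{rem}

\subsection{Outline of the proof of Theorem \ref{main:general}}

Put $A=\sum\rho(Z)E_Z$. Locally over $Y$, a multiple of $A$ is generated by monomials in the inverses of the equations of the hyperplanes, with exponents in a polymatroid polytope. We use these monomials twice. First, the equation of a hyperplane is a local automorphic form of weight $-1$, unique up to a constant of modulus one. This shows that $A+(n-1)\lambda$ is nef. Secondly, near a cusp we replace the inverse equations by elliptic or trigonometric functions and take power sums of the resulting monomials. This shows that $A$ is semi-ample over $X^{\BB}$. The two statements combine because $N>n-1$. No general theorem of the minimal model program is used.

\subsection{Organization of the paper}

Section \ref{sec:prep} describes the arrangement near the toroidal boundary. Section \ref{sec:local} contains the computations for linear arrangements. Theorems \ref{main:general} and \ref{main:reflective} are proved in Section \ref{sec:global}. We apply them to cubic threefolds in Section \ref{sec:threefolds}, and to further moduli spaces in Section \ref{sec:other}.

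\section{Arrangements and toroidal compactifications}\label{sec:prep}

We work over $\C$ and consider two cases.

In the \emph{ball case}, $\Lambda$ is a Hermitian lattice of signature $(1,n)$, $n\ge2$, over the integers of an imaginary quadratic field. The domain $\D$ is the set of positive lines in the associated complex vector space $V$.

In the \emph{type IV case}, $\Lambda$ is a lattice of signature $(2,n)$, $n\ge3$, and $V=\Lambda\otimes\C$. The domain $\D$ is a component of $\{[z]\in\PP V\mid (z,z)=0,\ (z,\bar z)>0\}$.

In both cases $\Gamma$ is a neat subgroup of finite index in the group of isometries of $\Lambda$ which preserve $\D$. The arrangement $\HH$ consists of the hyperplanes $H_r=r^\perp\cap\D$, where $r$ runs over finitely many $\Gamma$-orbits of lattice vectors of negative norm. Its image in $X$ is an algebraic divisor.

We identify a vector with the linear form on $V$ that it defines. The bundle $\lambda$ is induced by $\OO_{\PP V}(-1)$, so a linear form gives a section of $\lambda^{-1}$ on $\D$. By \cite{BB66}, $\lambda$ extends to an ample line bundle on $X^{\BB}$. We use the same letter for its pull-backs.

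The boundary components of $X^{\BB}$ come from rational isotropic subspaces $I$. Near a point of such a component, $\lambda^{-1}$ is generated by any non-zero rational vector $e\in I$. If $\pi\colon Y\to X^{\BB}$ is a smooth toroidal compactification with boundary $T$, then \cite[Proposition 3.4]{Mu77} gives
\begin{equation}\label{eq:mumford}
K_Y+T\sim_\Q N\lambda .
\end{equation}

A fan has to be chosen only in the type IV case, and only when $I$ is a line. It is supported on the rational closure of the positive cone in $(I^\perp/I)\otimes\R$. Each $H_r\in\HH$ with $r\in I^\perp$ defines a \emph{wall} $r^\perp$ in this cone. We call $Y$ \emph{adapted} if every cone of every fan lies on one side of every wall.

\begin{lem}\label{lem:adapted}
There is a smooth projective adapted toroidal compactification.
\end{lem}

\begin{proof}
Let $u,v$ be lattice vectors in the closed positive cone. Suppose that the class $\alpha\in I^\perp/I$ of one of our vectors $r$ satisfies $p=(\alpha,u)>0$ and $q=-(\alpha,v)>0$. Then $w=qu+pv$ is orthogonal to $\alpha$, and $w^2\ge2pq(u,v)>0$. Apply the Cauchy--Schwarz inequality in the definite space $w^\perp$ to $\alpha$ and the projection of $u$. This gives
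\[
w^2\le|\alpha^2|\bigl((u,v)^2-u^2v^2\bigr).
\]
As $\alpha^2$ is bounded, there are finitely many possibilities for $p$ and $q$, hence for $w$, and hence for $\alpha\in w^\perp$.

So the walls cut every rational polyhedral cone into finitely many pieces. Cutting an admissible fan along the walls therefore gives an admissible fan. It has a smooth projective admissible refinement \cite{AMRT10,Pi90}.
\end{proof}

We fix such a $Y$, and write $\overline H\subset Y$ for the closure of the image of the arrangement.

We call $\HH$ \emph{polyhedral} if the following conditions hold.
\begin{enumerate}
\item[(P1)] If $I$ is an isotropic line in the ball case, or an isotropic plane in the type IV case, then the vectors $r\in I^\perp$ with $H_r\in\HH$ span $I^\perp/I$.
\item[(P2)] If $I$ is an isotropic line in the type IV case, then the closed chambers cut out by the walls form, with their faces, an admissible fan.
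\end{enumerate}
In the type IV case (P2) implies (P1), because a rational isotropic ray is then an edge of a chamber, and hence spans an intersection of walls.

We now recall the local structure of $Y$; see \cite{AMRT10,Lo03a,Lo03b}. Let $\xi\in X^{\BB}$ be a boundary point belonging to $I$.

Near $\xi$ only the hyperplanes $H_r$ with $r\in I^\perp$ occur. Indeed, let $e\in I$ be a lattice vector. As $z$ tends to $\xi$, the projection of $e$ to the positive line or plane defined by $z$ tends to zero in length. If $r$ is not orthogonal to $e$, then on $H_r$ its squared length is at least $|(r,e)|^2/|r^2|$, which is bounded below.

For a small neighbourhood $\mathcal V$ of $\xi$ there is a surjective local isomorphism $P\to\pi^{-1}(\mathcal V)$ of one of the following two kinds.

\smallskip
\noindent\emph{The abelian case.} Here $I$ is as in (P1), and $P=\pi^{-1}(\mathcal V)$. It is a neighbourhood of the zero section in a line bundle over an abelian variety, or over a family of abelian varieties on a disc. The divisor $\overline H$ is a finite union of divisors $D_j$. Each $D_j$ is the preimage of the origin under a translate of a homomorphism onto an elliptic curve, or onto a family of elliptic curves. We let $\varphi_j$ be the pull-back of the Weierstrass $\wp$-function.

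\smallskip
\noindent\emph{The toric case.} Here $I$ is as in (P2). The space $P$ is an open subset of the torus embedding defined by the fan, and $\pi^{-1}(\mathcal V)$ is its quotient by the stabilizer of $I$. The preimage of $\xi$ is a locally finite union of complete toric varieties, which belong to the cones meeting the open positive cone. The image of a hyperplane has an equation $u_j=1$, where $u_j$ is a constant multiple of a primitive character. Since $Y$ is adapted, $u_j$ extends to a holomorphic map $P\to\PP^1$. We put
\[
D_j=\{u_j=1\},\qquad \varphi_j=\frac{u_j}{(1-u_j)^2}.
\]
The function $\varphi_j$ does not change if $u_j$ is replaced by $u_j^{-1}$. Hence the stabilizer of $I$ permutes the $\varphi_j$.

\smallskip
In both cases the $D_j$ form a locally finite family whose union is the preimage of $\overline H$. Each $\varphi_j\colon P\to\PP^1$ is holomorphic with $\varphi_j^*(\infty)=2D_j$. Every curve in $\pi^{-1}(\xi)$ is the image of a compact curve in $P$. Throughout, curves are irreducible.

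If $D_j$ comes from $H_r$, we call the class $\alpha_j$ of $r$ in $I^\perp/I$ its \emph{linear part}. Up to a scalar, it is the differential of the homomorphism or character defining $D_j$. This has the following consequence.
\begin{equation}\label{eq:constant}
\parbox{0.85\textwidth}{If a compact curve in $P$ lies in $D_i$ for all $i\in S$, and $\alpha_j$ is in the span of the $\alpha_i$ with $i\in S$, then $\varphi_j$ is constant on this curve.}
\end{equation}

\begin{lem}\label{lem:convergence}
The series $\sum_j\varphi_j$ converges normally on compact subsets of the preimage of $U$ in $P$.
\end{lem}

\begin{proof}
Only the toric case needs a proof. We normalize $\alpha_j$ to be the primitive character. The numbers $\alpha_j^2$ are bounded, and each character occurs a bounded number of times.

Let $\eta$ be the imaginary part of a point in the tube domain. The form $2(\alpha,\eta)^2/\eta^2-\alpha^2$ is positive definite. So for $\eta$ in a compact set we have $|(\alpha_j,\eta)|\ge c\|\alpha_j\|-c'$, for a fixed Euclidean norm and some $c>0$. Since $|u_j|=e^{-2\pi(\alpha_j,\eta)}$, the terms decay exponentially in $\|\alpha_j\|$.
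\end{proof}

\begin{lem}\label{lem:product}
For every $y\in Y$ there is a point $z\in\D$ with the following properties. Let $R_y$ consist of one normal vector of norm $-1$ for each member of $\HH$ through $z$.
\begin{enumerate}
\item Each $r\in R_y$ induces a holomorphic section $t_r$ of $\lambda^{-1}$ near $y$, and the branches of $\overline H$ at $y$ are the divisors $t_r=0$.
\item Near $y$, the pair $(Y,T)$ is the product of a normal crossing pair and a neighbourhood of the origin in $(\spn R_y)^*$. In a suitable trivialization of $\lambda$, the section $t_r$ is the linear form $r$ on the second factor.
\item The section $t_r$ is determined by its branch up to a constant of modulus one.
\end{enumerate}
\end{lem}

\begin{proof}
For $y\in X$ take a lift $z$ of $y$. The span of $R_y$ is negative definite and injects into the cotangent space at $z$. This gives (1) and (2).

Let $y\in T$, and lift it to $P$. The $D_j$ through $y$ are pulled back from the abelian variety or family, or from the torus orbit of $y$. Hence their intersection contains a nearby point outside the boundary. Let $z$ be a lift of this point.

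If $r\in R_y$ belongs to $D_j$, then $r/e$ is a constant multiple of the uniformizing coordinate of the elliptic curve near its origin, or of $\log u_j$. This proves (1). The span of $R_y$ is definite, so it injects into $I^\perp/I$. Functions $r/e$ with independent linear parts have independent differentials along the stratum of $T$ through $y$. This proves (2).

Finally, (3) holds because a hyperplane determines its normal vector of norm $-1$ up to such a constant.
\end{proof}

For an adapted fan which is not smooth, the above descriptions remain valid, with a toric pair as the first factor in (2).

\section{Local computations}\label{sec:local}

\subsection{The wonderful blow-up}

Let $E$ be a vector space, and let $R$ be a finite set of pairwise non-proportional linear forms which span $E^*$. We write $t_r$ for $r\in R$ viewed as a function on $E$. Let $a_r\in(0,1]$ be weights with common denominator $M$. For $x\in\R^R$ and $S\subset R$ we put $x(S)=\sum_{r\in S}x_r$ and $\rk S=\dim\spn S$.

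A subset $F\subset R$ is \emph{closed} if $F=R\cap\spn F$. It is \emph{irreducible} if it is closed, non-empty, and not a union of two non-empty sets with independent spans. Every closed set is uniquely a disjoint union of irreducible sets with independent spans, its \emph{components}. A family of irreducible sets is \emph{nested} if any pairwise incomparable members are the components of a closed set.

Let $W(R)\to E$ be the blow-up of the product of the ideals $(t_r\mid r\in F)$, where $F$ is irreducible. It carries morphisms $p_F=[t_r]_{r\in F}$ to projective spaces. We use the following results of De Concini--Procesi \cite{DP95}.
\begin{itemize}
\item The variety $W(R)$ is smooth. The preimage of the arrangement is a simple normal crossing divisor, with one component $E_F$ for each irreducible $F$.
\item The order along $E_F$ is the multiplicity along the subspace $\{t_r=0\mid r\in F\}$. Thus $\operatorname{div}t_r=\sum_{F\ni r}E_F$, and $E_F$ has discrepancy $\rk F-1$.
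\item If some of the $E_F$ have a common point, then the corresponding sets are nested.
\end{itemize}

For $S\subset R$ we put
\[
\rho(S)=\min_{G\subset S}\bigl(\rk G+a(S\setminus G)\bigr),\qquad\text{and}\qquad A=\sum_F\rho(F)E_F .
\]
If $S$ is closed, then the minimum is attained at a closed set $G$. So this agrees with the definition in the introduction. The function $\rho$ is additive on unions of sets with independent spans.

By Edmonds \cite{Ed70}, $\rho$ is monotone and submodular, and
\begin{align*}
\Pi&:=\{x\mid 0\le x_r\le a_r,\ x(S)\le\rk S\text{ for all }r,S\}\\
&\phantom{:}=\{x\ge0\mid x(S)\le\rho(S)\text{ for all }S\}.
\end{align*}
The vertices of $\Pi$ lie in $\frac1M\Z^R$. We call a set $S$ \emph{tight} for $x\in\Pi$ if $x(S)=\rho(S)$. The tight sets for $x$ are closed under unions and intersections. By the greedy algorithm, every chain of subsets is tight for some vertex.

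We call $x\in\Pi\cap\frac1M\Z^R$ an \emph{exponent}, and we write $t^{-Mx}=\prod t_r^{-Mx_r}$.

\begin{prop}\label{prop:local}
The following holds.
\begin{enumerate}
\item For every exponent $x$, the function $t^{-Mx}$ is a section of $\OO(MA)$. At every point of $W(R)$, the bundle $\OO(MA)$ is generated by such a section with $x(R)=\rho(R)$.
\item Put $A'=\sum_ra_rE_{\{r\}}+\sum_{\rk F\ge2}(\rk F)E_F$. Then $A\le A'$. If $M$ divides $m$, then $\OO(mA)$ and $\OO(mA')$ have the same direct image on $E$. This remains true after taking the product with a manifold.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The pole order of $t^{-Mx}$ along $E_F$ is $Mx(F)\le M\rho(F)$.

Given a point, let $F_1,\dots,F_s$ be the sets whose divisors pass through it, numbered so that no set precedes a proper subset of it. Choose a vertex $x$ for which $R$ and all $G_i=F_1\cup\dots\cup F_i$ are tight. By nestedness, $F_i$ is a component of $G_i$. Since $\rho$ is additive over components, $F_i$ is tight. Thus $t^{-Mx}$ is a generator at the given point.

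(2) The inequality is clear. Let $f$ be a local section of the direct image of $\OO(mA')$. Then $g=f\prod t_r^{ma_r}$ is holomorphic. For every irreducible $G$, its order along $E_G$ is at least $m(a(G)-\rk G)$.

Let $F$ be irreducible, and let $G\subset F$ be a closed set computing $\rho(F)$, with components $G_1,\dots,G_k$. Choose linear coordinates containing bases of all $\spn G_i$ and of $\spn F$. Every monomial of $g$ has degree at least $m(a(G_i)-\rk G_i)$ in the coordinates belonging to $G_i$. These sets of coordinates are disjoint. Hence the order of $g$ along $E_F$ is at least $m(a(G)-\rk G)$, and the order of $f$ is at least $-m\rho(F)$.
\end{proof}

\subsection{Reflection arrangements}

In this subsection $E^*$ carries a definite Hermitian form. We assume that for each $r\in R$ there is a non-trivial unitary reflection $s_r$ with root $r$ which permutes $R$ up to scalars and preserves the weights. If $F$ is closed and $r\in F$, then $s_r$ preserves $F$.

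For irreducible $F$ we put $\kappa(F)=a(F)/\rk F$, and we call $F$ heavy if $\kappa(F)>1$. The first lemma is a form of the monotonicity property in \cite{CHL05}.

\begin{lem}\label{lem:kappa}
If $F$ is irreducible, then $a(G)\le\kappa(F)\rk G$ for all $G\subset F$. Consequently:
\begin{enumerate}
\item if $F$ contains a heavy set, then $F$ is heavy;
\item if $F$ is not heavy, then $\rho(F)=a(F)$;
\item if $F$ is heavy, then $G=F$ is the only subset computing $\rho(F)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $P_r$ be the orthogonal projection onto $\C r$. The operator $\sum_{r\in F}a_rP_r$ on $\spn F$ commutes with $s_r$ for each $r\in F$. So each $r\in F$ is an eigenvector. Since $F$ is irreducible, the operator is a scalar, and its trace shows that this scalar is $\kappa(F)$.

Now compress the operator to $\spn G$ and take the trace. The terms with $r\in G$ contribute $a(G)$, and the others are non-negative. This proves the inequality, and (1) and (2) follow at once. For (3), note that $a(F\setminus G)\ge\kappa(F)(\rk F-\rk G)$. Hence $a(F\setminus G)>\rk F-\rk G$ if $G\ne F$.
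\end{proof}

\begin{lem}\label{lem:restriction}
Let $F$ be irreducible and $G\subset F$. Then $F\setminus\spn G$ cannot be divided into two non-empty sets $F_1$, $F_2$ whose images in $\spn F/\spn G$ have independent spans.
\end{lem}

\begin{proof}
Suppose that it can. If $r_1\in F_1$ and $r_2\in F_2$ are not orthogonal, then the image of $s_{r_1}(r_2)$ lies in neither span, which is impossible. So $F_1\perp F_2$.

If $r\in F\cap\spn G$ is not orthogonal to some $r_1\in F_1$, then $s_r(r_1)$ is proportional to an element of $F_1$. Hence $r\in\spn F_1$. Thus every element of $F$ lies in $\spn F_1$ or is orthogonal to it, and both cases occur. This contradicts irreducibility.
\end{proof}

\begin{prop}\label{prop:fibre}
Let $C$ be a curve in the fibre of $W(R)$ over the origin. Then $A\cdot C=0$ if and only if $p_F$ is constant on $C$ for every heavy $F$.
\end{prop}

\begin{proof}
Let $\NN$ be the nested family of all $F$ with $C\subset E_F$. Its union is $R$, because every $t_r$ vanishes on $C$. For $F\in\NN$, let $F^-$ be the union of the members of $\NN$ properly contained in $F$. This is a proper closed subset of $F$. The sets $F^\circ=F\setminus F^-$ form a partition of $R$. For $r,r'\in F^\circ$, the ratio $t_r/t_{r'}$ is a unit at the generic point of $C$. We show that both conditions are equivalent to
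\begin{equation}\label{eq:ratios}
t_r/t_{r'}\text{ is constant on }C\text{ for all heavy }F\in\NN\text{ and all }r,r'\in F^\circ .
\end{equation}

First consider the maps $p_F$. For $F\in\NN$, the non-zero coordinates of $p_F|_C$ are those indexed by $F^\circ$. Let $G$ be any heavy set, and let $F$ be the smallest member of $\NN$ containing it. Then $F$ is heavy by Lemma \ref{lem:kappa}. Since $G$ is irreducible, it is not contained in $F^-$. So the non-zero coordinates of $p_G|_C$ are indexed by $G\cap F^\circ$. This proves that the second condition is equivalent to \eqref{eq:ratios}.

Next, let $\Phi$ be the face of $\Pi$ on which all members of $\NN$ are tight. The section $t^{-Mx}$ is not identically zero on $C$ exactly when $x\in\Phi$. By Proposition \ref{prop:local}, we have $A\cdot C=0$ if and only if the ratios of these sections are constant on $C$. It therefore suffices to prove the following claim: the direction space of $\Phi$ is spanned by the differences $e_r-e_{r'}$ of standard basis vectors, with $r,r'$ as in \eqref{eq:ratios}.

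Each $x(F^\circ)$ is constant on $\Phi$. If $F\in\NN$ is not heavy, then on $\Phi$ we have $x_r=a_r$ for all $r\in F$, by Lemma \ref{lem:kappa}(2). This gives one inclusion.

For the other, note that $R$ is tight on $\Phi$, and that the inequalities $x\ge0$ then follow from the remaining ones. So the affine span of $\Phi$ is defined by the sets which are tight on all of $\Phi$. We must show that such a set cannot divide $F^\circ$, for heavy $F\in\NN$, into a non-empty part $S$ inside it and a non-empty part $S'$ outside it.

Suppose that it does. Taking the intersection with $F$ and the union with $F^-$, we see that $S\cup F^-$ is tight on all of $\Phi$. In the proof of Proposition \ref{prop:local}(1) we may number $\NN$ so that $F^-$ and $F$ are consecutive in the chain, and insert $S'\cup F^-$ between them. This gives a point of $\Phi$ for which $S'\cup F^-$ is tight as well. Evaluating at this point, we obtain
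\begin{equation}\label{eq:separator}
\rho(S\cup F^-)+\rho(S'\cup F^-)=\rho(F)+\rho(F^-).
\end{equation}

Let $G_1\subset S\cup F^-$ and $G_2\subset S'\cup F^-$ compute the two terms on the left. The left-hand side equals
\[
\rk G_1+\rk G_2+a\bigl(F\setminus(G_1\cup G_2)\bigr)+a\bigl(F^-\setminus(G_1\cap G_2)\bigr).
\]
We always have $\rk G_1+\rk G_2\ge\rk(G_1\cup G_2)+\rk(G_1\cap G_2)$. So \eqref{eq:separator} forces equality here, and it forces $G_1\cup G_2$ to compute $\rho(F)$. By Lemma \ref{lem:kappa}(3) we get $G_1\cup G_2=F$.

Hence the images of $G_1$ and $G_2$ span complementary subspaces of $\spn F/\spn(G_1\cap G_2)$. Both subspaces are non-zero, since $S\subset G_1$, $S'\subset G_2$, and $G_1\cap G_2$ lies in the closed set $F^-$. This contradicts Lemma \ref{lem:restriction}.
\end{proof}

\section{Log canonical bundles}\label{sec:global}

By Lemma \ref{lem:product}, the morphism $\beta\colon W\to Y$ is locally the product of $W(R_y)\to(\spn R_y)^*$ with a normal crossing pair. So $W$ is a smooth projective normal crossing compactification of $U$. The local divisors $A$ and $A'$ glue to $\Q$-divisors on $W$. From \eqref{eq:mumford} and the discrepancies we obtain
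\begin{equation}\label{eq:canonical}
K_W+\Delta_a\sim_\Q N\lambda+A'.
\end{equation}
We keep a common denominator $M$ of the weights.

\subsection{Nefness}

\begin{prop}\label{prop:nef}
The divisor $A+(n-1)\lambda$ is nef.
\end{prop}

\begin{proof}
Let $C$ be the normalization of a curve in $W$. If its image in $Y$ is a point, then $\lambda\cdot C=0$, and $A\cdot C\ge0$ by Proposition \ref{prop:local}. Assume that the image is a curve.

For $c\in C$ with image $y\in Y$, let $R_c\subset R_y$ be the set of branches which contain the image of the germ $(C,c)$. The sets $R_c$, with their weights and linear dependencies, are locally constant on $C$. So $k=\rho(R_c)$ does not depend on $c$. The intersection of these branches contains a curve, and hence $k\le\rk R_c\le n-1$.

Consider the exponents $x$ which are supported on $R_c$ and satisfy $x(R_c)=k$. Each $t^{-Mx}$ is a holomorphic section of the line bundle $L=\OO(MA)\otimes\lambda^{Mk}$ near $c$. By Lemma \ref{lem:product}(3), this finite collection of sections is well defined along $C$, up to permutation and constants of modulus one. For general $c$ we have $R_c=R_y$, and then one of these sections is non-zero at $c$ by Proposition \ref{prop:local}.

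The subharmonic functions $\log\sum_x|t^{-Mx}|^2$ are therefore the local weights of a singular Hermitian metric on $L|_C$ with non-negative curvature. Thus $(A+k\lambda)\cdot C\ge0$. Since $\lambda$ is nef, the claim follows.
\end{proof}

\subsection{Semi-ampleness near the cusps}

The series in the next proof are a local variant of the Poincar\'e series used in \cite{Lo03a,Lo03b}.

\begin{prop}\label{prop:relative}
The divisor $A$ is semi-ample over $X^{\BB}$.
\end{prop}

\begin{proof}
By properness and GAGA, the question is local on $X^{\BB}$ in the analytic topology. Over $X$ it is answered by Proposition \ref{prop:local}. Let $\xi$ be a boundary point, let $P$ be as in Section \ref{sec:prep}, and put $\widetilde W=P\times_YW$.

We call a finitely supported family $x=(x_j)$ in $\frac1M\Z$ \emph{admissible} if $0\le x_j\le a_j$ for all $j$, and $x(S)\le\dim\spn\{\alpha_j\mid j\in S\}$ for all $S$. We put $\varphi^{Mx}=\prod_j\varphi_j^{Mx_j}$.

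Near a point $y\in P$, the function $\varphi_j$ is holomorphic if $y\notin D_j$. Otherwise it is a unit times $t_r^{-2}$ for the corresponding $r\in R_y$. The elements of $R_y$ have the same linear dependencies as their linear parts. By Proposition \ref{prop:local}, the $\varphi^{Mx}$ with $x$ admissible are therefore sections of $\OO(2MA)$ on $\widetilde W$, and they generate this bundle.

For $k\in\frac1M\Z$ and $m\ge1$ we set
\[
f_{k,m}=\sum_{x\text{ admissible},\ \sum x_j=k}\bigl(\varphi^{Mx}\bigr)^m .
\]
The $\varphi^{Mx}$ in this sum are distinct monomials of degree $Mk$ in the $\varphi_j$. By Lemma \ref{lem:convergence}, the series converges normally on compact sets over $U$. Every point $w\in\widetilde W$ is the centre of a polydisc whose distinguished boundary lies over $U$. By the maximum principle, the series converges normally near $w$ as a series of sections of $\OO(2mMA)$. In the toric case it is invariant under the stabilizer of $I$. So in both cases $f_{k,m}$ is a section of $\OO(2mMA)$ on the preimage of $\mathcal V$ in $W$.

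Fix $w$ and a local generator of $\OO(2MA)$. Choose $k$ such that the values $c_x$ at $w$ of the terms of $f_{k,1}$ are not all zero. They are absolutely summable, so $\prod_x(1-c_xs)$ is a non-constant entire function of $s$. Its logarithmic derivative shows that $\sum_xc_x^m\ne0$ for some $m$. That is, $f_{k,m}(w)\ne0$. As the fibre over $\xi$ is compact, powers of finitely many of these sections generate a multiple of $A$ near the fibre.
\end{proof}

\subsection{Proof of Theorem \ref{main:general}}\label{subsec:proof1}

\begin{thm}\label{thm:semiample}
The divisor $N\lambda+A$ is semi-ample, and its section ring agrees with $\mathcal R(a)$ in sufficiently divisible degrees. There are birational morphisms $W\to X(a)\to X^{\BB}$. The first contracts a curve $C$ if and only if $\lambda\cdot C=A\cdot C=0$.
\end{thm}

\begin{proof}
The statement about rings follows from \eqref{eq:canonical} and Proposition \ref{prop:local}(2).

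By Proposition \ref{prop:relative}, $A$ defines a contraction $W\to X'$ over $X^{\BB}$ onto a normal projective variety, and it descends to a relatively ample $\Q$-divisor on $X'$. So $A+c\lambda$ is ample on $X'$ for some $c>N$. By Proposition \ref{prop:nef}, $A+(n-1)\lambda$ is nef on $X'$. Since $n-1<N<c$, the divisor $A+N\lambda$ is a positive combination of these two, and is therefore ample. Hence $X'=X(a)$.
\end{proof}

For $a=1$ we have $\rho=\rk$ and $A=A'$. Thus $K_W+\Delta_1$ is semi-ample.

At the other extreme, let all weights be equal to $\varepsilon$, where $\varepsilon|R_y|\le1$ for all $y$. Then $A=\varepsilon\beta^*\overline H$, so that $W\to X(\varepsilon)$ factors through $Y$. We put $X^{\HH}=X(\varepsilon)$.

On $P$ we have $2\overline H=\sum_j\varphi_j^*(\infty)$. Hence $Y\to X^{\HH}$ contracts a curve if and only if the curve lies over a boundary point of $X^{\BB}$ and all $\varphi_j$ are constant on a compact lift to $P$. This is the contraction onto the semi-toric compactification which Looijenga attaches to $\HH$. We shall only use the description just given.

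\begin{lem}\label{lem:trivial}
Let $C'\subset P$ be a compact curve on which all $\varphi_j$ are constant. Then $R=R_y$ does not depend on $y\in C'$. The preimage of $C'$ in $\widetilde W$ is $C'\times W_0$, where $W_0$ is the fibre of $W(R)$ over the origin. On this product, the bundle $\OO(MA)$ and the maps $p_F$ are pulled back from $W_0$.
\end{lem}

\begin{proof}
A divisor $D_j$ which meets $C'$ contains it. Its equation, namely $\log u_j$ or the uniformizing coordinate of the elliptic curve, is single-valued near $C'$. By analytic continuation, these equations satisfy the same linear relations all along $C'$. They define a submersion from a neighbourhood of $C'$ to $(\spn R)^*$ which sends $C'$ to the origin. Over this neighbourhood, $\widetilde W$ and the divisors $E_F$ are pulled back from $W(R)$.
\end{proof}

\begin{thm}\label{thm:semitoric}
The morphism $W\to X^{\HH}$ factors through $X(a)$. For each $y\in Y$, the fibre $\beta^{-1}(y)$ maps onto a fibre of $X(a)\to X^{\HH}$.
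\end{thm}

\begin{proof}
For the first claim, it suffices to show that a curve contracted in $X(a)$ is also contracted in $X^{\HH}$. This is clear over $X$. Otherwise we lift the curve to a compact curve $C\subset\widetilde W$ with $A\cdot C=0$.

Let $S$ be the set of $i$ such that $D_i$ contains the image of $C$. There is an admissible $x$, supported on $S$, such that $\varphi^{Mx}$ generates $\OO(2MA)$ at a general point of $C$. As the degree is zero, it generates at every point of $C$.

Consider any $j$. If $\alpha_j$ lies in the span of the $\alpha_i$ with $i\in S$, then $\varphi_j$ is constant on $C$ by \eqref{eq:constant}. If not, then increasing $x_j$ from $0$ to $1/M$ gives an admissible family. So $\varphi_j\varphi^{Mx}$ is also a section of $\OO(2MA)$. Hence $\varphi_j$ is holomorphic on $C$, and thus constant. This proves the first claim.

By Lemma \ref{lem:trivial}, the image of $\beta^{-1}(y)$ in $X(a)$ does not change as $y$ moves along a curve contracted in $X^{\HH}$. Any two points of a fibre of $Y\to X^{\HH}$ are joined by a chain of such curves. Since $W\to X(a)$ is surjective, the second claim follows.
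\end{proof}

\subsection{Proof of Theorem \ref{main:reflective}}

\begin{thm}\label{thm:reflective}
Assume that $(\HH,a)$ is reflective. Then $W\to X(a)$ factors through a morphism $Y_a\to X(a)$. This is an isomorphism over $X$, and it maps each fibre of $Y_a\to Y$ finitely onto a fibre of $X(a)\to X^{\HH}$. If $\HH$ is polyhedral, then $X^{\HH}$ is toroidal and $X(a)$ is its normalized blow-up in the heavy flats.
\end{thm}

\begin{proof}
A reflection in a hyperplane through $z\in\D$ permutes the members of $\HH$ through $z$. So Proposition \ref{prop:fibre} applies to every $R_y$. It says that $W\to Y_a$ and $W\to X(a)\times Y$ contract the same curves. Hence the second morphism factors through a finite morphism $Y_a\to X(a)\times Y$. Over $X$, the morphism $Y_a\to X(a)$ is then finite and birational with normal target, and thus an isomorphism. The statement on fibres follows from Theorem \ref{thm:semitoric}.

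Now let $\HH$ be polyhedral. Let $Y_0$ be the toroidal compactification given by the chambers in the type IV case, and the unique one in the ball case. As $Y$ is adapted, it dominates $Y_0$. The $\varphi_j$ are defined on the local models of $Y_0$.

We claim that on every curve in a fibre of $Y_0\to X^{\BB}$ some $\varphi_j$ is non-constant. In the abelian case this follows from (P1). In the toric case, the generic point of the curve lies in the orbit of a cone $\sigma$ which meets the open positive cone. The span of $\sigma$ is the intersection of the walls containing it. So the $\alpha_j$ orthogonal to $\sigma$ span $\sigma^\perp$, and one of the corresponding $u_j$ is non-constant on the curve. This proves the claim. Thus $Y\to Y_0$ and $Y\to X^{\HH}$ contract the same curves, and $Y_0\cong X^{\HH}$.

The ideals of the flats on $Y$ are pulled back from $Y_0$. So $W$ maps to the normalized blow-up of $Y_0$ in the heavy flats. This map contracts a curve if and only if the curve maps to a point of $Y_0$ and all $p_F$ with $F$ heavy are constant on it. By Theorem \ref{thm:semitoric}, Lemma \ref{lem:trivial} and Proposition \ref{prop:fibre}, these are exactly the curves contracted by $W\to X(a)$. Both targets are normal, so they are isomorphic.
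\end{proof}

\begin{rem}\label{rem:weightone}
For $a=1$ every irreducible flat of codimension at least $2$ is heavy. In the reflective and polyhedral case, $X(1)$ is therefore locally the product of a toric variety and some $W(R)$. For a ball it is $W$ itself, and $K_W+\Delta_1$ is ample.
\end{rem}

\section{Cubic threefolds}\label{sec:threefolds}

We use the following results of Allcock--Carlson--Toledo \cite{ACT11} and Looijenga--Swierstra \cite{LS07}. There is an Eisenstein lattice $\Lambda$ of signature $(1,10)$, with all inner products divisible by $\sqrt{-3}$, such that the moduli space of smooth cubic threefolds is the quotient of the complement of $\HH$ by $\operatorname{Aut}\Lambda$. Here $\HH$ consists of the hyperplanes orthogonal to \emph{roots}, that is, to vectors of norm $-3$.

There are two orbits of hyperplanes. A root is \emph{chordal} if all its inner products with $\Lambda$ are divisible by $3$, and \emph{nodal} otherwise. Nodal and chordal hyperplanes are mirrors of reflections of order $3$ and $6$ respectively. The nodal hyperplanes form the discriminant.

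\begin{thm}\label{thm:threefolds}
Give the discriminant the coefficient $\delta\in(2/3,1]$, and give the chordal divisor any coefficient in $(5/6,1]$. The log canonical model is the normalized blow-up of the toroidal compactification in the following flats:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccc}
\delta&(\frac23,\frac7{10}]&(\frac7{10},\frac34]&(\frac34,\frac56]&(\frac56,1]\\\hline
\text{flats}&\text{none}&A_4&A_3,A_4&A_2,A_3,A_4
\end{array}
\]
If both coefficients are $1$, then it is a finite quotient of a smooth projective variety with normal crossing boundary and ample log canonical class.
\end{thm}

\begin{proof}
The weighted arrangement is reflective. There are two cusps. By \cite[Chapter 7]{CMGHL23}, the corresponding lattices $I^\perp/I$ contain with finite index the Eisenstein root lattices of types $A_2\oplus E_8^{\oplus2}$ and $E_6^{\oplus3}$. A root of $I^\perp/I$ lifts to a root in $I^\perp$. So (P1) holds, and $\HH$ is polyhedral.

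The roots orthogonal to an irreducible flat span an indecomposable definite Eisenstein root lattice. By \cite{All09} there are four such lattices. Their ranks are $1,2,3,4$, and they have $1,4,12,40$ mirrors. By the Cauchy--Schwarz inequality, a chordal root in a definite sublattice is orthogonal to all roots of that sublattice which are not proportional to it. Hence the irreducible flats of codimension $k=2,3,4$ involve only nodal roots. They parametrize cubics with an $A_k$-singularity \cite{ACT11}.

The nodal weight is $a=3\delta-2$. The three values of $\kappa$ are $2a$, $4a$ and $10a$. They exceed $1$ for $\delta>5/6$, $\delta>3/4$ and $\delta>7/10$ respectively. The result now follows from Theorem \ref{thm:reflective} and Remark \ref{rem:weightone}.
\end{proof}

\section{Other moduli spaces}\label{sec:other}

In this section root lattices are negative definite, and $\mathrm U$ denotes the hyperbolic plane.

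\subsection{Polarized K3 surfaces}

Let $\Lambda=\mathrm U^{\oplus2}\oplus E_8^{\oplus2}\oplus\langle-2d\rangle$, and let $\HH$ be defined by the vectors of norm $-2$. By the Torelli theorem and the surjectivity of the period map, the complement is the moduli space of smooth K3 surfaces with a primitive ample class of degree $2d$.

\begin{thm}\label{thm:K3}
Give the discriminant the coefficient $\delta\in(1/2,1]$. Then Theorem \ref{main:reflective}(1) applies. The irreducible flats correspond to irreducible root systems of type $A$, $D$ or $E$. Such a flat is heavy if and only if its Coxeter number $h$ satisfies $\delta>\frac12+\frac1h$.
\end{thm}

\begin{proof}
The arrangement is reflective, with weight $a=2\delta-1$. An irreducible root system of rank $k$ has $kh/2$ mirrors. Hence $\kappa=(2\delta-1)h/2$.
\end{proof}

\subsection{Plane sextics, quartic surfaces and cubic fourfolds}

These moduli spaces of smooth hypersurfaces are arrangement complements for $\Lambda=\mathrm U^{\oplus2}\oplus E_8^{\oplus2}\oplus B$, as in the following table; see \cite{Sh80,Lo03b,LO19,Vo86,La10,Lo09}. The divisibility of $r$ is the positive generator of $(r,\Lambda)$.
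\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|c|l}
&B&\text{vectors defining }\HH\\\hline
\text{plane sextics}&\langle-2\rangle&\text{norm }-2\\
\text{quartic surfaces}&\langle-4\rangle&\text{norm }-2;\ \text{norm }-4\text{ and even divisibility}\\
\text{cubic fourfolds}&A_2&\text{norm }-2;\ \text{norm }-6\text{ and divisibility }3
\end{array}
\]

\begin{thm}\label{thm:hypersurfaces}
In each of these cases $\HH$ is reflective and polyhedral. The log canonical compactification is the blow-up of the toroidal compactification $X^{\HH}$ in all irreducible flats.
\end{thm}

\begin{proof}
The reflection in any of the listed vectors preserves $\Lambda$, and hence $\HH$.

The discriminant form of $\Lambda$ has no non-zero isotropic element. So every primitive isotropic vector lies in a direct summand $\mathrm U$. Its complement, which is isomorphic to $I^\perp/I$, is $\mathrm U\oplus E_8^{\oplus2}\oplus B$, since this lattice is unique in its genus.

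The reflections in the listed vectors generate a subgroup of finite index in the orthogonal group of this hyperbolic lattice. For $B=\langle-2\rangle$ this is shown in \cite{Vi75}, and for $B=A_2$ in \cite{Vi83}. For $B=\langle-4\rangle$ the lattice is the even sublattice of the odd unimodular lattice of signature $(1,18)$. The reflections of the latter are among the listed ones, and the statement follows from \cite{VK78}.

Hence the chambers are rational polyhedra of finite volume, and there are finitely many of them modulo any subgroup of finite index. So (P2) holds, and Theorem \ref{thm:reflective} applies.
\end{proof}

\subsection{Two known cases}

For marked cubic surfaces, the mirrors in the $4$-ball meet orthogonally, so that no flat is heavy. The log canonical compactification is then the toroidal one. This agrees with \cite{HKT09} and \cite{GKS21}, which identify these two spaces with Naruki's compactification.

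For eight ordered points on $\PP^1$, the irreducible flats of codimension at least $2$ are those where three points collide. Blowing them up in the toroidal compactification gives $\overline{\mathcal M}_{0,8}$ by \cite{GKS21,KM11}, in accordance with \cite{KMc13}.

\end{document}
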